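\documentclass{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\newtheoremstyle{headed}{\topsep}{\topsep}{\upshape}{}{\bfseries}{.}{.5em}
  {\thmnumber{#2. }\thmnote{#3}}
\theoremstyle{headed}
\newtheorem{bfhpg}[thm]{}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Sh}{\mathsf{\Sigma}}
\newcommand{\catD}{\mathsf{D}}
\newcommand{\catA}{\mathsf{A}}
\newcommand{\catB}{\mathsf{B}}
\newcommand{\Ltp}[1][R]{\otimes^{\mathbf{L}}_{#1}}
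\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\RGam}{\mathbf{R}\Gamma}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cmd}{cmd}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\Gdim}{G-dim}

\begin{document}

\title[Bass' conjecture for Gorenstein injective dimension]{Bass' conjecture
  for Gorenstein injective dimension over factorial and quasi-Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $R$ be a quasi-Gorenstein local ring, for example a factorial local
  domain with a dualizing complex, and let $R\to S$ be a local homomorphism. We
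  prove that if a nonzero finitely generated $S$-module has finite Gorenstein
  injective dimension over $R$, then $R$ is Gorenstein. Over such rings we also
  prove the Improved New Intersection Theorem for modules of finite
  G-dimension, and we obtain results of the same kind for graded rings.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A nonzero finitely generated module of finite injective dimension reveals two
things about a local ring. Its injective dimension is the depth of the ring,
and its mere existence makes the ring Cohen--Macaulay. The first fact is the
Bass Equality. The second, long known as Bass' Conjecture \cite{Bas63}, lies
deeper: it follows from the New Intersection Theorem of Peskine and Szpiro
\cite{PS73}, Hochster \cite{Hoc75}, and Roberts \cite{Rob87}. This paper is
about the counterpart of the second fact in Gorenstein homological algebra.

All rings considered here are commutative and noetherian. Given a local
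homomorphism $\varphi\colon R\to S$, an $R$-module is called \emph{finite over}
$\varphi$ if it arises from a finitely generated $S$-module by restriction of
scalars. Christensen and Wu \cite{CW19} extended the Bass Equality to such
modules $N\ne0$ of finite Gorenstein injective dimension: they satisfy
$\Gid_RN=\depth R$. Whether the existence of $N$ makes $R$ Cohen--Macaulay is,
in the case $S=R$, a question recorded in the survey of Christensen, Foxby, and
Holm \cite{CFH11}. We answer it for \emph{quasi-Gorenstein} rings, that is, for
local rings whose top local cohomology module is the injective hull of the
residue field.

\begin{thm*}
  Let $R$ be a quasi-Gorenstein local ring, for example a factorial local
  domain with a dualizing complex, and let $\varphi\colon R\to S$ be a local
  homomorphism. If a module $N\ne0$ is finite over $\varphi$ and has finite
  Gorenstein injective dimension over $R$, then $R$ is Cohen--Macaulay, and
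  hence Gorenstein.
\end{thm*}

\noindent
This is a consequence of Theorem~\ref{main}, which gives quantitative statements
for the Gorenstein injective and the Gorenstein flat dimension. Over a
quasi-Gorenstein ring $R$ it also settles two related problems. Every finitely
generated $R$-module $M\ne0$ of finite G-dimension satisfies the intersection
inequality
\begin{equation*}
  \dim R \:\le\: \Gdim_RM+\dim_RM\:,
\end{equation*}
and a local homomorphism $R\to S$ of finite Gorenstein dimension, in the sense
of Avramov and Foxby \cite{AF97}, cannot decrease the Cohen--Macaulay defect;
see Corollaries~\ref{nit} and~\ref{hom}. Factorial rings can be far from
Cohen--Macaulay. The invariant ring of any finite $p$-group acting linearly in
characteristic $p$ is factorial, and Bertin \cite{Ber67} found the first
non-Cohen--Macaulay example among these; for examples in characteristic zero see
Freitag and Kiehl \cite{FK74}.

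Most earlier answers restrict the module. Takahashi \cite{Tak06} and Yassemi
\cite{Yas07} treat finitely generated modules of maximal Krull dimension, and
Foxby and Frankild \cite{FF07} treat cyclic modules. Closest to our work is that
of Divaani-Aazar, Mohammadi Aghjeh Mashhad, Tavanfar, and Tousi \cite{DMTT20},
who restrict the ring. They show that a nonzero Cohen--Macaulay module of finite
G-dimension makes $R$ Cohen--Macaulay if $R$ is quasi-Buchsbaum or a
quasi-specialization of a G-regular ring. Our argument replaces the New
Intersection Theorem by a form of Hochster's Canonical Element Theorem
\cite{Hoc83}. We apply it to the dualizing complex, so it does not matter that
the module lacks a finite resolution.

We do not settle the question for arbitrary local rings. In the final section we
treat graded algebras over a field, with no hypothesis on the canonical module.
The answer is positive if the regularity is attained by the top local cohomology
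module, and it is positive for multigraded modules over every Stanley--Reisner
ring. Moreover, a graded algebra with a nonzero finitely generated graded module
of finite Gorenstein injective dimension has even Cohen--Macaulay defect.

\section{Preliminaries}

\noindent
We work in the derived category $\catD(R)$ of a ring $R$. Complexes are graded
homologically, $\Sh$ is the shift, and other notation follows the appendix of
\cite{Chr00}. The least and the greatest degree in which a complex $X$ has
nonzero homology are written $\inf X$ and $\sup X$, and we set
$\amp X=\sup X-\inf X$. The symbols $(R,\mfm,k)$ and $(S,\mfn,l)$ stand for
local rings with their maximal ideals and residue fields, and
$\cmd R=\dim R-\depth R$ is the Cohen--Macaulay defect.

\begin{bfhpg}[Extremal homology and depth]
  \label{std}
  Let $X$, $Y$, and $Z$ be $R$-complexes such that $i=\inf X$, $j=\inf Y$, and
  $s=\sup Z$ are integers. One has $\inf(X\Ltp Y)\ge i+j$ and
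  $\sup\RHom_R(X,Z)\le s-i$, and there are isomorphisms
  \begin{align*}
    \HH_{i+j}(X\Ltp Y) &\:\cong\: \HH_i(X)\otimes_R\HH_j(Y)\:,\\
    \HH_{s-i}(\RHom_R(X,Z)) &\:\cong\: \Hom_R(\HH_i(X),\HH_s(Z))\:.
  \end{align*}
  For a complex $Z$ with bounded homology over a local ring $(S,\mfn,l)$ one has
  \begin{equation*}
    \depth_SZ \:=\: -\sup\RHom_S(l,Z) \:=\: -\sup\RGam_\mfn Z\:;
  \end{equation*}
  see Foxby and Iyengar \cite{FI03}. If $K$ is the Koszul complex on $t$
  elements of $\mfn$, then $\depth_S(K\otimes_SZ)=\depth_SZ-t$ holds.
\end{bfhpg}

\begin{bfhpg}[Dualizing complexes]
  \label{dc}
  Let $(R,\mfm,k)$ be a local ring of dimension $d$, and let $E$ be the
  injective hull of $k$. A dualizing complex $D$ for $R$ is \emph{normalized} if
  $\RHom_R(k,D)\simeq k$ holds; every complete local ring has such a complex.
  Local duality gives $\HH^i_\mfm(R)\cong\Hom_R(\HH_i(D),E)$, so one has
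  \begin{equation*}
    \inf D\:=\:\depth R \qquad\text{and}\qquad \sup D\:=\:d\:.
  \end{equation*}
  The complex $D\otimes_R\Rhat$ is a normalized dualizing complex for the
  completion $\Rhat$, and for every prime ideal $\mfp$ the complex
  $\Sh^{-\dim R/\mfp}D_\mfp$ is one for $R_\mfp$; see \cite[Ch.~V]{Har66}. The
  module $\HH_d(D)$ is the \emph{canonical module} of $R$. Its depth is at least
  $\min\{2,d\}$; see Aoyama \cite{Aoy83}.
\end{bfhpg}

\begin{bfhpg}[Quasi-Gorenstein rings]
  \label{qg}
  In the notation of \ref{dc}, the ring $R$ is quasi-Gorenstein if
  $\HH^d_\mfm(R)\cong E$ holds. This property is shared by $R$ and $\Rhat$. When
  $R$ has a normalized dualizing complex $D$, it amounts to $\HH_d(D)\cong R$. A
  local ring is Gorenstein precisely when it is quasi-Gorenstein and
  Cohen--Macaulay.

  A factorial local domain with a dualizing complex is quasi-Gorenstein, by an
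  argument of Murthy \cite{Mur64}. Indeed, the ring is a catenary domain, so
  $\HH_d(D)_\mfp$ is the canonical module of $R_\mfp$ for every prime $\mfp$.
  Thus $\HH_d(D)$ has rank one and satisfies Serre's condition $(S_2)$. Over a
  normal domain such a module is reflexive, and over a factorial domain it is
  therefore free.
\end{bfhpg}

Finiteness of Gorenstein dimensions enters our proofs only through the following
description, due to Christensen, Frankild, and Holm \cite{CFH06}.

\begin{bfhpg}[The Auslander and Bass categories]
  \label{AB}
  Let $R$ be a ring with a dualizing complex $D$, and let $X$ be an $R$-complex
  with bounded homology.
  \begin{enumerate}
  \item[(a)] The dimension $\Gid_RX$ is finite exactly when $\RHom_R(D,X)$ has
    bounded homology and the counit $D\Ltp\RHom_R(D,X)\to X$ is an isomorphism.
    These complexes form the \emph{Bass category} $\catB(R)$.
  \item[(b)] The dimension $\Gfd_RX$ is finite exactly when $D\Ltp X$ has
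    bounded homology and the unit $X\to\RHom_R(D,D\Ltp X)$ is an isomorphism.
    These complexes form the \emph{Auslander category} $\catA(R)$.
  \end{enumerate}
  Both categories are closed under shifts and mapping cones.
\end{bfhpg}

\begin{bfhpg}[Completion]
  \label{compl}
  Let $R\to S$ be a local homomorphism, and let $N$ be an $S$-complex whose
  total homology is finitely generated.
  \begin{enumerate}
  \item[(a)] If $\Gid_RN$ is finite, then $N\otimes_S\Shat$ belongs to
    $\catB(\Rhat)$; this is due to Christensen and Wu \cite[Lem.~2.2]{CW19}.
  \item[(b)] If $\Gfd_RN$ is finite, then $N\otimes_S\Shat$ belongs to
    $\catA(\Rhat)$; see Christensen and Iyengar \cite[Cor.~4.8]{CI07}.
  \end{enumerate}
\end{bfhpg}

The deepest result we use was proved by Hochster \cite{Hoc75} for rings that
contain a field and by Andr\'e \cite{And18} in general; see
\cite[Sec.~8.5]{BH98} for the passage from one system of parameters to all of
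them.

\begin{bfhpg}[Big Cohen--Macaulay modules]
  \label{bcm}
  Over every local ring $(R,\mfm,k)$ there is a module $B$ with $\mfm B\ne B$
  such that every system of parameters for $R$ is a regular sequence on $B$.
\end{bfhpg}

\section{The main result}

\noindent
We first attach a number to every local ring and compute it for quasi-Gorenstein
rings. Then we show that it bounds the size of complexes of finite Gorenstein
dimension from below.

Let $(R,\mfm,k)$ be a local ring with a normalized dualizing complex $D$. The
surjection $R\to k$ induces a morphism $D\to D\Ltp k$, and we set
\begin{equation*}
  \gamma(R)\:=\:\sup\{\,i\in\ZZ \mid \HH_i(D)\lra\HH_i(D\Ltp k)
  \text{ is nonzero}\,\}\:.
\end{equation*}
Faithful flatness gives $\gamma(R)=\gamma(\Rhat)$, and we take this equality as
the definition when $R$ has no dualizing complex. In degree $\depth R$ the map
is nonzero by \ref{std} and Nakayama's lemma, so one has
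\begin{equation*}
  \depth R\:\le\:\gamma(R)\:\le\:\dim R\:.
\end{equation*}

The maps in the definition are Matlis dual to the natural maps
$\Ext^i_R(k,R)\to\HH^i_\mfm(R)$. In those terms the next lemma is a known form
of the Canonical Element Theorem; see Hochster \cite[Sec.~4]{Hoc83}. We include
a direct proof of the version needed here.

\begin{lem}
  \label{lem:ce}
  If $R$ is a quasi-Gorenstein local ring, then $\gamma(R)=\dim R$ holds.
\end{lem}

\begin{proof}[\bf Proof]
  We may assume that $R$ is complete. Set $d=\dim R$, let $D$ be a normalized
  dualizing complex, and let $B$ be a module as in \ref{bcm}. The first step is
  to show that
  \begin{equation*}
    \tag{$*$}
    \Ext_R^{j+1}(\HH_{d-j}(D),B)\:=\:0\qquad\text{holds for all $j\ge1$.}
  \end{equation*}
  Fix $j\ge1$ with $\HH_{d-j}(D)\ne0$, and let $\mfp$ be a prime in the support
  of this module. As $\HH_d(D)\cong R$ holds, one has $\sup D_\mfp=d$, so by
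  \ref{dc} the ring $R_\mfp$ is its own canonical module, and
  $\cmd R_\mfp=\amp D_\mfp\ge j$. In particular $R_\mfp$ is not Cohen--Macaulay,
  and the inequality $\depth R_\mfp\ge\min\{2,\dim R_\mfp\}$ forces
  $\depth R_\mfp\ge2$. Consequently $\mfp$ has height at least $j+2$. The
  annihilator of $\HH_{d-j}(D)$ thus contains $j+2$ elements that are part of a
  system of parameters. They form a regular sequence on $B$, whence
  $\Ext^n_R(\HH_{d-j}(D),B)$ vanishes for $n\le j+1$. This proves $(*)$.

  Truncation of $D$ yields a distinguished triangle
  \begin{equation*}
    \Sh^{-1}D'\lra\Sh^dR\xrightarrow{\;\iota\;}D\lra D'\:,
  \end{equation*}
  where $\HH_d(\iota)$ is bijective and $D'$ is a finite iterated extension of
  the complexes $\Sh^{d-j}\HH_{d-j}(D)$ with $j\ge1$. By $(*)$ there is no
  nonzero morphism $\Sh^{-1}D'\to\Sh^dB$ in $\catD(R)$. Pick $b\in B$ outside
  $\mfm B$. It follows that the morphism $\Sh^dR\to\Sh^dB$ given by
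  $1\mapsto b$ equals $\beta\iota$ for some $\beta\colon D\to\Sh^dB$. By
  naturality, the composite
  \begin{equation*}
    R\:\cong\:\HH_d(D)\lra\HH_d(D\Ltp k)
    \xrightarrow{\;\HH_d(\beta\Ltp k)\;}\HH_0(B\Ltp k)\:=\:B/\mfm B
  \end{equation*}
  takes $1$ to the class of $b$. That class is nonzero, so $\gamma(R)=d$ holds.
\end{proof}

\begin{lem}
  \label{lem:amp}
  Let $(R,\mfm,k)$ be a local ring with a normalized dualizing complex $D$. Let
  $X$ be an $R$-complex such that $i=\inf X$ is an integer, and let
  $\xi\colon\Sh^iR\to X$ be the morphism defined by an element $x\in\HH_i(X)$
  that is not in $\mfm\HH_i(X)$. One has
  \begin{equation*}
    \inf(D\Ltp X)\:=\:\depth R+i\:,
  \end{equation*}
  and the morphism $D\Ltp\xi$ induces a nonzero map on homology in degree
  $\gamma(R)+i$.
\end{lem}

\begin{proof}[\bf Proof]
  The modules $\HH_{\depth R}(D)$ and $\HH_i(X)$ both map onto $k$, so their
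  tensor product is nonzero, and the equality follows from \ref{std}.

  Choose an $R$-linear map $\HH_i(X)\to k$ that takes $x$ to $1$. As $X$ has no
  homology below degree $i$, this map is induced by a morphism
  $\lambda\colon X\to\Sh^ik$ in $\catD(R)$. A morphism out of $\Sh^iR$ is
  determined by its effect on homology, so $\lambda\xi$ is the $i$th shift of
  the surjection $R\to k$. Therefore the composite
  \begin{equation*}
    \Sh^iD\xrightarrow{\;D\Ltp\xi\;}D\Ltp X
    \xrightarrow{\;D\Ltp\lambda\;}\Sh^i(D\Ltp k)
  \end{equation*}
  is nonzero on homology in degree $\gamma(R)+i$, and so is its first factor.
\end{proof}

We can now prove the main result. For modules of finite projective dimension, the
inequality in part (b), with $\cmd R$ on the right, is the Improved New
Intersection Theorem, which originates in work of Evans and Griffith \cite{EG81};
see also \cite[Sec.~9.4]{BH98}.

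\begin{thm}
  \label{main}
  Let $\varphi\colon(R,\mfm,k)\to(S,\mfn,l)$ be a local homomorphism.
  \begin{enumerate}
  \item[\upshape(a)] Let $N$ be an $S$-complex whose total homology is nonzero
    and finitely generated. If $\Gid_RN$ is finite, then one has
    \begin{equation*}
      \amp N\:\ge\:\gamma(R)-\depth R\:.
    \end{equation*}
  \item[\upshape(b)] Let $N$ be a finitely generated $S$-module and $x$ an
    element of $N$ outside $\mfn N$. If $\Gfd_RN$ is finite, then one has
    \begin{equation*}
      \dim_S(Sx)-\depth_SN\:\ge\:\gamma(R)-\depth R\:.
    \end{equation*}
  \end{enumerate}
  If $R$ is quasi-Gorenstein, then the right-hand sides equal $\cmd R$.
\end{thm}

\begin{proof}[\bf Proof]
  The last assertion is Lemma~\ref{lem:ce}. None of the numbers in the
  inequalities changes when $R$, $S$, and $N$ are replaced by $\Rhat$, $\Shat$,
  and $N\otimes_S\Shat$. By \ref{compl} we may thus assume that $R$ has a
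  normalized dualizing complex $D$, and that $N$ belongs to $\catB(R)$ in part
  (a) and to $\catA(R)$ in part (b).

  (a) Set $X=\RHom_R(D,N)$. By \ref{AB} it has bounded homology and satisfies
  $D\Ltp X\simeq N$, so $i=\inf X$ is an integer. The complex $D$ has a bounded
  below resolution by finitely generated free $R$-modules, so $\HH_i(X)$ is a
  finitely generated $S$-module. As $\varphi$ is local, Nakayama's lemma gives
  $\mfm\HH_i(X)\ne\HH_i(X)$. Lemma~\ref{lem:amp} now yields
  \begin{equation*}
    \inf N\:=\:\depth R+i\qquad\text{and}\qquad\sup N\:\ge\:\gamma(R)+i\:,
  \end{equation*}
  and the inequality follows.

  (b) Set $t=\dim_S(Sx)$, and choose a sequence $\boldsymbol{y}=y_1,\dots,y_t$
  in $\mfn$ such that $Sx/(\boldsymbol{y})x$ has finite length. Let $K$ be the
  Koszul complex on $\boldsymbol{y}$ over $S$, and set
  \begin{equation*}
    W\:=\:K\otimes_SSx\:,\qquad Y\:=\:K\otimes_SN\:,\qquad\text{and}\qquad
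    Z\:=\:D\Ltp Y\:.
  \end{equation*}
  The complex $Y$ is obtained from $N$ by forming $t$ mapping cones, so it
  belongs to $\catA(R)$; in particular, $Z$ has bounded homology. We estimate
  the depth of $Z$ and then compute it.

  One has $\inf Y=0$, and the class of $x$ in $\HH_0(Y)=N/(\boldsymbol{y})N$
  lies outside $\mfn\HH_0(Y)$ and hence outside $\mfm\HH_0(Y)$. The morphism
  $R\to Y$ defined by this class factors through the natural morphism $W\to Y$.
  By Lemma~\ref{lem:amp} the induced morphism
  \begin{equation*}
    D\Ltp W\lra Z
  \end{equation*}
  in $\catD(S)$ is, therefore, nonzero on homology in degree $\gamma(R)$. The
  complex $W$ becomes acyclic upon localization at any nonmaximal prime of $S$,
  and so does $D\Ltp W$. The homology of $D\Ltp W$ is thus $\mfn$-torsion,
  and the displayed morphism factors through $\RGam_\mfn Z$. In view of
  \ref{std} this gives
  \begin{equation*}
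    \tag{$\dagger$}
    \gamma(R)\:\le\:\sup\RGam_\mfn Z\:=\:-\depth_SZ\:.
  \end{equation*}
  In particular, $\depth_SZ$ is an integer.

  The unit $Y\to\RHom_R(D,Z)$ is an isomorphism in $\catD(S)$, so adjointness
  yields
  \begin{equation*}
    \RHom_S(l,Y)\:\simeq\:\RHom_R(D,\RHom_S(l,Z))\:.
  \end{equation*}
  The top homology module of $\RHom_S(l,Z)$ is a nonzero $k$-vector space, so it
  receives a nonzero homomorphism from $\HH_{\depth R}(D)$. Now \ref{std} gives
  the second equality in
  \begin{equation*}
    \tag{$\ddagger$}
    \depth_SN-t\:=\:\depth_SY\:=\:\depth_SZ+\depth R\:.
  \end{equation*}
  Together, $(\dagger)$ and $(\ddagger)$ yield
  $t-\depth_SN\ge\gamma(R)-\depth R$.
\end{proof}

In view of \ref{qg}, the next corollary contains the theorem from the
introduction.

\begin{cor}
  \label{bass}
  For a quasi-Gorenstein local ring $R$ the next conditions are equivalent.
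  \begin{enumerate}
  \item[\upshape(i)] $R$ is Gorenstein.
  \item[\upshape(ii)] There exist a local homomorphism $R\to S$ and a finitely
    generated $S$-module $N\ne0$ with $\Gid_RN$ finite.
  \item[\upshape(iii)] There exist a local homomorphism $R\to S$ and a finitely
    generated Cohen--Macaulay $S$-module $N\ne0$ with $\Gfd_RN$ finite.
  \end{enumerate}
\end{cor}

\begin{proof}[\bf Proof]
  If $R$ is Gorenstein, then $N=S=R$ satisfies (ii) and (iii). Under (ii) one has
  $\amp N=0$, and under (iii) one has $\dim_S(Sx)\le\depth_SN$ for every
  $x\in N$. In either case Theorem~\ref{main} gives $\cmd R=0$, so $R$ is
  Gorenstein by \ref{qg}.
\end{proof}

For factorial rings, local or not, one obtains a complete description of the
finitely generated modules of finite Gorenstein injective dimension.

\begin{cor}
  \label{ufd}
  Let $R$ be a factorial domain with a dualizing complex. A finitely generated
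  $R$-module $N$ has finite Gorenstein injective dimension if and only if
  $R_\mfp$ is Gorenstein for every prime $\mfp$ in the support of $N$.
\end{cor}

\begin{proof}[\bf Proof]
  Let $D$ be a dualizing complex for $R$. The complex $\RHom_R(D,N)$ and the
  counit in \ref{AB}(a) are compatible with localization. If $N$ is in
  $\catB(R)$, then $N_\mfp$ is thus in $\catB(R_\mfp)$, and for $\mfp$ in the
  support of $N$ Corollary~\ref{bass} applies to the factorial ring $R_\mfp$.

  Conversely, if $R_\mfp$ is Gorenstein, then $D_\mfp\simeq\Sh^nR_\mfp$ holds
  for some $n$ between $\inf D$ and $\sup D$. When this is the case throughout
  the support of $N$, the homology of $\RHom_R(D,N)$ is bounded, and the counit
  is an isomorphism at every prime.
\end{proof}

\begin{cor}
  \label{nit}
  Let $(R,\mfm,k)$ be a quasi-Gorenstein local ring and $M$ a finitely generated
  $R$-module of finite G-dimension. For every $x\in M$ outside $\mfm M$ one has
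  \begin{equation*}
    \dim R\:\le\:\Gdim_RM+\dim_R(Rx)\:\le\:\Gdim_RM+\dim_RM\:.
  \end{equation*}
\end{cor}

\begin{proof}[\bf Proof]
  One has $\Gfd_RM=\Gdim_RM=\depth R-\depth_RM$; see \cite{Chr00}. Apply
  Theorem~\ref{main}(b) to the identity map of $R$.
\end{proof}

Following Avramov and Foxby \cite{AF97}, a local homomorphism $R\to S$ has
\emph{finite Gorenstein dimension} if $\Shat$ belongs to $\catA(\Rhat)$. It is
called a \emph{quasi-Gorenstein homomorphism} if, in addition, derived base
change along $\Rhat\to\Shat$ takes a dualizing complex for $\Rhat$ to one for
$\Shat$. Despite its name, this notion is distinct from the one in \ref{qg}.

\begin{cor}
  \label{hom}
  Let $R$ be a quasi-Gorenstein local ring. If $\varphi\colon R\to S$ is a local
  homomorphism of finite Gorenstein dimension, then one has
  \begin{equation*}
    \cmd R\:\le\:\cmd S\:.
  \end{equation*}
  Equality holds if $\varphi$ is a quasi-Gorenstein homomorphism.
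\end{cor}

\begin{proof}[\bf Proof]
  We may assume that $R$ and $S$ are complete. The inequality is
  Theorem~\ref{main}(b) with $N=S$ and $x=1$.

  Let $D$ be a normalized dualizing complex for $R$, and assume that $Z=D\Ltp S$
  is dualizing for $S$. One has $\amp Z=\cmd S$, and Lemma~\ref{lem:amp} gives
  $\inf Z=\depth R$. It remains to bound $s=\sup Z$ by $\dim R$. Let $\mfp$ be
  an associated prime of the $R$-module $\HH_s(Z)$. By \ref{std} the complex
  $S_\mfp\simeq\RHom_{R_\mfp}(D_\mfp,Z_\mfp)$ has nonzero homology in degree
  $s-\inf D_\mfp$. This degree must be zero, so $s=\inf D_\mfp\le\dim R$ holds.
\end{proof}

If $I$ is a quasi-complete intersection ideal in a local ring $R$, then
$R\to R/I$ is a quasi-Gorenstein homomorphism and
$\grade I=\depth R-\depth R/I$ holds; see Avramov, Henriques, and \c{S}ega
\cite{AHS13}. For quasi-Gorenstein rings $R$, Corollary~\ref{hom} therefore gives
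the equality $\grade I=\dim R-\dim R/I$ conjectured in that paper.

\section{Graded rings}

\noindent
In this section $A=\bigoplus_{j\ge0}A_j$ is a finitely generated graded algebra
over a field $A_0=k$. Its homogeneous maximal ideal is denoted $\mfM$, and we set
\begin{equation*}
  R\:=\:A_\mfM\:,\qquad d\:=\:\dim R\:,\qquad\text{and}\qquad g\:=\:\depth R\:.
\end{equation*}
Write $A$ as a quotient of a polynomial ring $P$ in $n$ variables of positive
degree, and let $e$ be the sum of their degrees. The graded $A$-complex
$D=\Sh^n\RHom_P(A,P(-e))$ localizes to a normalized dualizing complex for $R$,
and $\HH_i(D)$ is the graded $k$-dual of $\HH^i_\mfM(A)$. Let $a_i$ be the
largest degree in which $\HH^i_\mfM(A)$ is nonzero, with $a_i=-\infty$ if the
module vanishes. The regularity of $A$ is $\reg A=\max_i\{a_i+i\}$.

In the first result the module need not be graded.

\begin{thm}
  \label{reg}
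  If a nonzero module that is finite over a local homomorphism $R\to S$ has
  finite Gorenstein injective dimension over $R$, then one has
  \begin{equation*}
    a_i+i\:<\:a_g+g\qquad\text{for all $i>g$.}
  \end{equation*}
  In particular, if also $\reg A=a_d+d$ holds, then $R$ is Cohen--Macaulay.
\end{thm}

\begin{proof}[\bf Proof]
  Theorem~\ref{main}(a) gives $\gamma(R)=g$. It is thus enough to prove that
  $\gamma(R)\ge m$ holds for every $m$ with $a_m+m=\reg A$.

  Let $F$ be a minimal graded free resolution of $D$. The space
  $F_m\otimes_Ak=\HH_m(D\Ltp[A]k)$ has a finite filtration by subquotients of
  the spaces $\Tor^A_{m-j}(\HH_j(D),k)$. As $\HH_j(D)$ vanishes below degree
  $-a_j$, the $j$th of these spaces vanishes below degree
  \begin{equation*}
    -a_j+(m-j)\:\ge\:m-\reg A\:=\:-a_m\:.
  \end{equation*}
  Hence $\mfM F_m$ is zero in degree $-a_m$. A cycle that represents a nonzero
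  element of degree $-a_m$ in $\HH_m(D)$ therefore has nonzero image in
  $F_m\otimes_Ak$. Localize at $\mfM$ to get $\gamma(R)\ge m$.
\end{proof}

The equality $\reg A=a_d+d$ holds, for example, when $A$ is the Stanley--Reisner
ring of a simplicial complex that has nonzero reduced homology over $k$ in its
top dimension. Indeed, Hochster's formula \cite[Thm.~5.3.8]{BH98} then gives
$a_i\le0=a_d$ for all $i$.

The remaining results concern graded modules.

\begin{lem}
  \label{lem:gr}
  Let $N\ne0$ be a finitely generated graded $A$-module with $\Gid_RN_\mfM$
  finite. There is a finitely generated graded $A$-module $M\ne0$ with
  \begin{equation*}
    D\Ltp[A]M\:\simeq\:\Sh^gN
  \end{equation*}
  as graded complexes. If $A$ is defined by monomials and $N$ is $\ZZ^n$-graded,
  then $M$ can be taken to be $\ZZ^n$-graded.
\end{lem}

\begin{proof}[\bf Proof]
  The complex $X=\RHom_A(D,N)$ has finitely generated graded homology modules,
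  and the counit $D\Ltp[A]X\to N$ preserves degrees; in the monomial case the
  same holds for the $\ZZ^n$-grading. A graded module vanishes if its
  localization at $\mfM$ does. By \ref{AB}(a) the homology of $X$ is thus
  bounded, and the counit is an isomorphism. Lemma~\ref{lem:amp} gives
  $0=\inf N=g+\inf X$, while \ref{std} gives $\sup X\le-g$. Hence
  $X\simeq\Sh^{-g}M$ holds with $M=\HH_{-g}(X)$.
\end{proof}

The use of Hilbert series in the next proof goes back to Peskine and Szpiro
\cite{PS74}; see also Avramov, Buchweitz, and Sally \cite{ABS97}.

\begin{thm}
  \label{parity}
  If there is a finitely generated graded $A$-module $N\ne0$ with
  $\Gid_RN_\mfM$ finite, then $\cmd R$ is even. In that case $R$ is
  Cohen--Macaulay if $d\le1$, if $A$ is reduced and $d\le2$, or if $A$ is normal
  and $d\le3$.
\end{thm}

\begin{proof}[\bf Proof]
  For a graded complex $X$ with finitely generated total homology, let $h_X(t)$
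  be the alternating sum of the Hilbert series of the modules $\HH_i(X)$; it is
  a rational function. Computing $D$ from a finite free resolution of $A$ over
  $P$, one gets $h_D(t)=h_A(t^{-1})$.

  Let $M$ be as in Lemma~\ref{lem:gr}, and let $F$ be its minimal graded free
  resolution. The module $F_i$ is generated in degrees at least $i$ plus a
  constant, so the alternating sum $p(t)$ of the Hilbert series of the spaces
  $F_i\otimes_Ak$ is a well-defined Laurent series. Taking Euler characteristics
  of $F$ and $D\otimes_AF$ in each internal degree, one gets
  $h_M(t)=p(t)h_A(t)$ and $(-1)^gh_N(t)=p(t)h_D(t)$. This gives an equality of
  rational functions,
  \begin{equation*}
    \frac{h_N(t)}{h_M(t)}\:=\:(-1)^g\,\frac{h_A(t^{-1})}{h_A(t)}\:.
  \end{equation*}
  The left-hand side is positive for $0<t<1$. As $h_A(t)$ has a pole of order $d$
  at $t=1$, the right-hand side tends to $(-1)^{g+d}$ as $t$ tends to $1$. Thus
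  $d-g$ is even. In each of the three special cases one has $d-g\le1$.
\end{proof}

For Stanley--Reisner rings and the fine grading, no restriction on the
simplicial complex is needed.

\begin{thm}
  \label{sr}
  Let $A$ be the Stanley--Reisner ring of a simplicial complex $\Delta$ on $n$
  vertices. If there is a finitely generated $\ZZ^n$-graded $A$-module $N\ne0$
  with $\Gid_RN_\mfM$ finite, then $A$ is Cohen--Macaulay.
\end{thm}

\begin{proof}[\bf Proof]
  Give $D$ its natural $\ZZ^n$-grading. By Hochster's formula
  \cite[Thm.~5.3.8]{BH98} the component $\HH_i(D)_{\boldsymbol{a}}$ vanishes
  unless $\boldsymbol{a}$ lies in $\NN^n$ and its support $\tau$ is a face of
  $\Delta$. In that case it is dual to
  $\widetilde{\HH}{}^{\,i-|\tau|-1}(\lk_\Delta\tau;k)$. It follows that a minimal
  $\ZZ^n$-graded free resolution $F$ of $D$ is generated in degrees from $\NN^n$.

  Fix a face $\sigma$ with $d$ vertices. Call $\sum_{v\notin\sigma}a_v$ the
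  weight of $\boldsymbol{a}=(a_1,\dots,a_n)$, and write $L^0$ for the part of
  weight zero of a graded module or complex $L$. The ring $Q=A^0$ is the
  polynomial ring on the vertices of $\sigma$, and $F^0$ is a complex of
  finitely generated free $Q$-modules with homology $\HH(D)^0$. The link of
  $\sigma$ is $\{\varnothing\}$, so $\HH_d(D)_{\boldsymbol{a}}$ is nonzero for
  every $\boldsymbol{a}\in\NN^n$ with support $\sigma$. A finitely generated
  multigraded torsion module over $Q$ is annihilated by a monomial, so it
  vanishes in such degrees once the coordinates indexed by $\sigma$ are large.
  Hence $\HH_d(F^0)$ has positive rank over $Q$.

  Let $M$ be as in Lemma~\ref{lem:gr}. After a twist of $M$ and $N$ we may assume
  that the least weight occurring in $M$ is zero. Then $M^0$ is a nonzero
  finitely generated $Q$-module, and one has
  \begin{equation*}
    (F\otimes_AM)^0\:=\:F^0\otimes_QM^0\:.
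  \end{equation*}
  Let $\mfq$ be a minimal prime of $M^0$ over $Q$. The ring $Q_\mfq$ is regular,
  so $(F^0)_\mfq$ is homotopy equivalent to a bounded minimal complex $G$ of
  finitely generated free $Q_\mfq$-modules. Since $\HH_d(G)$ is nonzero, the
  largest $m$ with $G_m\ne0$ is at least $d$. The module $(M^0)_\mfq$ has nonzero
  socle, and by minimality of $G$ the socle of $G_m\otimes_{Q_\mfq}(M^0)_\mfq$
  consists of cycles. Thus $\HH_m(F\otimes_AM)$ is nonzero. The homology of
  $F\otimes_AM\simeq\Sh^gN$ is concentrated in degree $g$, so one has $g=m\ge d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And18}
Y.~Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. Inst. Hautes
\'Etudes Sci. \textbf{127} (2018), 71--93.

\bibitem{Aoy83}
Y.~Aoyama, \emph{Some basic results on canonical modules}, J. Math. Kyoto Univ.
\textbf{23} (1983), 85--94.

\bibitem{ABS97}
L.\,L. Avramov, R.-O. Buchweitz, and J.\,D. Sally, \emph{Laurent coefficients
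and Ext of finite graded modules}, Math. Ann. \textbf{307} (1997), 401--415.

\bibitem{AF97}
L.\,L. Avramov and H.-B. Foxby, \emph{Ring homomorphisms and finite Gorenstein
dimension}, Proc. London Math. Soc. (3) \textbf{75} (1997), 241--270.

\bibitem{AHS13}
L.\,L. Avramov, I.\,B. Henriques, and L.\,M. \c{S}ega, \emph{Quasi-complete
intersection homomorphisms}, Pure Appl. Math. Q. \textbf{9} (2013), 579--612.

\bibitem{Bas63}
H.~Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82}
(1963), 8--28.

\bibitem{Ber67}
M.-J. Bertin, \emph{Anneaux d'invariants d'anneaux de polyn\^omes, en
caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{264} (1967),
A653--A656.

\bibitem{BH98}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge
Studies in Advanced Mathematics, vol.~39, Cambridge University Press, 1998.

\bibitem{Chr00}
L.\,W. Christensen, \emph{Gorenstein dimensions}, Lecture Notes in Mathematics,
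vol. 1747, Springer, 2000.

\bibitem{CFH11}
L.\,W. Christensen, H.-B. Foxby, and H.~Holm, \emph{Beyond totally reflexive
modules and back: a survey on Gorenstein dimensions}, Commutative
algebra---Noetherian and non-Noetherian perspectives, Springer, 2011,
pp.~101--143.

\bibitem{CFH06}
L.\,W. Christensen, A.~Frankild, and H.~Holm, \emph{On Gorenstein projective,
injective and flat dimensions---a functorial description with applications},
J. Algebra \textbf{302} (2006), 231--279.

\bibitem{CI07}
L.\,W. Christensen and S.~Iyengar, \emph{Gorenstein dimension of modules over
homomorphisms}, J. Pure Appl. Algebra \textbf{208} (2007), 177--188.

\bibitem{CW19}
L.\,W. Christensen and D.~Wu, \emph{A Bass equality for Gorenstein injective
dimension of modules finite over homomorphisms}, Arch. Math. (Basel)
\textbf{113} (2019), 459--467.

\bibitem{DMTT20}
K.~Divaani-Aazar, F.~Mohammadi Aghjeh Mashhad, E.~Tavanfar, and M.~Tousi,
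\emph{On the New Intersection Theorem for totally reflexive modules}, Collect.
Math. \textbf{71} (2020), 369--381.

\bibitem{EG81}
E.\,G. Evans and P.~Griffith, \emph{The syzygy problem}, Ann. of Math. (2)
\textbf{114} (1981), 323--333.

\bibitem{FF07}
H.-B. Foxby and A.\,J. Frankild, \emph{Cyclic modules of finite Gorenstein
injective dimension and Gorenstein rings}, Illinois J. Math. \textbf{51} (2007),
67--82.

\bibitem{FI03}
H.-B. Foxby and S.~Iyengar, \emph{Depth and amplitude for unbounded complexes},
Commutative algebra (Grenoble/Lyon, 2001), Contemp. Math., vol. 331, Amer. Math.
Soc., 2003, pp.~119--137.

\bibitem{FK74}
E.~Freitag and R.~Kiehl, \emph{Algebraische Eigenschaften der lokalen Ringe in
den Spitzen der Hilbertschen Modulgruppen}, Invent. Math. \textbf{24} (1974),
121--148.

\bibitem{Har66}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Mathematics,
vol.~20, Springer, 1966.

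\bibitem{Hoc75}
M.~Hochster, \emph{Topics in the homological theory of modules over commutative
rings}, CBMS Regional Conference Series in Mathematics, vol.~24, Amer. Math.
Soc., 1975.

\bibitem{Hoc83}
M.~Hochster, \emph{Canonical elements in local cohomology modules and the direct
summand conjecture}, J. Algebra \textbf{84} (1983), 503--553.

\bibitem{Mur64}
M.\,P. Murthy, \emph{A note on factorial rings}, Arch. Math. (Basel)
\textbf{15} (1964), 418--420.

\bibitem{PS73}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie
locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\bibitem{PS74}
C.~Peskine and L.~Szpiro, \emph{Syzygies et multiplicit\'es}, C. R. Acad. Sci.
Paris S\'er. A \textbf{278} (1974), 1421--1424.

\bibitem{Rob87}
P.~Roberts, \emph{Le th\'eor\`eme d'intersection}, C. R. Acad. Sci. Paris S\'er.
I Math. \textbf{304} (1987), 177--180.

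\bibitem{Tak06}
R.~Takahashi, \emph{The existence of finitely generated modules of finite
Gorenstein injective dimension}, Proc. Amer. Math. Soc. \textbf{134} (2006),
3115--3121.

\bibitem{Yas07}
S.~Yassemi, \emph{A generalization of a theorem of Bass}, Comm. Algebra
\textbf{35} (2007), 249--251.

\end{thebibliography}

\end{document}
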